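# Gaussian Range and Crack Tail of Resistance Fluctuations in Films with Random Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of the resistance distribution of a thin film, modeled as an $N\times N$ network of resistors that break and recover. For every defect fraction below the percolation threshold, we prove that the high-resistance tail is Gaussian on the logarithmic scale up to order $N^{1/3}$ standard deviations. Beyond that point it is a stretched exponential produced by long cracks. The crossover point and the decay rate are expressed through the percolation correlation length, up to absolute constants. The low-resistance tail stays Gaussian almost up to $N$ standard deviations. Hence no generalized Gumbel law, the Bramwell-Holdsworth-Pinton law included, describes the tail of a large film. The results are derived at vanishing current and then extended to the Joule-biased dynamics at moderate currents.

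## I. Introduction and Model

A stressed conducting film degrades by accumulating defects, and non-Gaussian resistance noise is one of the warnings that it gives before failing. Pennetta, Alfinito, Reggiani and Ruffo [1] simulated this effect in a biased resistor network. They fitted the data with the generalized Gumbel density, proportional to $\exp[a(s-e^s)]$ with $s$ an affine function of the resistance. At a mean defect fraction of $0.35$ they found agreement with the Bramwell-Holdsworth-Pinton (BHP) law [2], which has $a=\pi/2$. Later simulations attributed the non-Gaussianity to finite size, except close to the percolation threshold [3].

On the rigorous side, central limit theorems are known when the conductances are bounded away from zero [4], and there are upper bounds on the tails [5]. For networks with open circuits, sharp estimates of the local fields are available [6–8], and Dario [7] pointed out that cracks should worsen their tails. The threshold itself has been studied by field theory [9] and through scaling limits [10]. To our knowledge, no earlier work gives the range of the Gaussian law below the threshold, or the tail that replaces it. We obtain both.

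Three earlier ideas guide the proof. The first is the dominant crack of Duxbury, Beale and Leath [11]. The second is Nagaev's competition between collective fluctuations and one large term in sums of independent variables [12]. The third is Marton's sequential coupling [13]. The resistance is not a sum of independent terms, and our main new step is a comparison between a typical network and an arbitrary one (Lemma 3).

The network has sites $z\in\{0,\dots,N\}^2$. The columns $z_1=0$ and $z_1=N$ are perfectly conducting bars, and the other $2N^2$ bonds are resistors. Each resistor is regular ($\omega_e=0$, unit resistance) or broken ($\omega_e=1$, open circuit). A current $I$ is imposed through the bars. As in Ref. [1], the local temperature is

$$T_e=T_0+A\Big[P_e+\frac{3}{4N_{neig}}\sum_{l}(P_l-P_e)\Big],\tag{1}$$

where $P_e$ is the power dissipated in $e$ and $l$ runs over its $N_{neig}$ neighbors. At each step, simultaneously and independently, regular resistors break with probability $e^{-E_D/k_BT_e}$ and broken ones recover with probability $e^{-E_R/k_BT_e}$, where $E_D>E_R>0$. The film fails when its resistance $R$ is infinite. Compared with Ref. [1], we have replaced the contrast $10^9$ by infinity and set the temperature coefficient of resistance to zero.

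At $I=0$ the steady state $\mu$ has independent defects of density

$$p=\big[1+e^{(E_D-E_R)/k_BT_0}\big]^{-1}<1/2 .$$

The energies used for the BHP fit in Ref. [1] give $p\approx0.36$. A *defect path* or *defect cluster* is a path or cluster of dual bonds crossing broken resistors. The correlation length $\xi$ is defined by the probability $e^{-n/\xi+o(n)}$ that a defect path joins two faces at distance $n$ along an axis.

## II. Results

Let $\mathsf P$ be $\mu$ conditioned on $R<\infty$. Let $\langle R\rangle$ and $\sigma$ be the mean and standard deviation of $R$ under $\mathsf P$, and put

$$X=\frac{R-\langle R\rangle}{\sigma},\qquad x_*=\Big(\frac N\xi\Big)^{2/3}\Big(\frac{\sigma}{\langle R\rangle}\Big)^{1/3}.\tag{2}$$

We write $L$ for the total length of long cracks, defined precisely before Eq. (8).

**Theorem 1.** *There are absolute constants $c_1,\dots,c_5>0$ with the following property. Fix $0<p<1/2$ and $0<\delta\le1/2$, and let $N\to\infty$. Then $x_*$ is of order $N^{1/3}$, and $X$ converges in law to a standard Gaussian. Let $x=x_N\to\infty$ and $t=x\sigma/\langle R\rangle$.*

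*i) If $x\le c_1x_*$, then $-\ln\mathsf P(X\ge x)=(1+o(1))\,x^2/2$.*

*ii) If $c_1x_*\le x\ll N$, then for large $N$*

$$c_2\,\frac N\xi\sqrt t\ \le\ -\ln\mathsf P(X\ge x)\ \le\ c_3\,\frac N\xi\sqrt t .\tag{3}$$

*iii) If $x\le N^{1-\delta}$, then $-\ln\mathsf P(X\le-x)=(1+o(1))\,x^2/2$.*

*iv) If $x_*\ll x\ll N$, then conditionally on $X\ge x$ we have $c_4N\sqrt t\le L\le c_5N\sqrt t$ with probability tending to one.*

**Theorem 2.** *Start the dynamics from $\mu$ and apply a current $I=I_N$. There is $c>0$, depending on the model parameters, such that i)–iii) hold for the law of $X$ at any step $n\le e^{cN}$, whenever the exponent $-\ln\mathsf P$ in question satisfies $I^2\ln N\ll-\ln\mathsf P\ll N$. Here $X$ keeps the normalization (2). In particular, all of ii) persists for $I\le N^{1/3}/\ln N$.*

Since $(N/\xi)\sqrt t=x_*^{3/2}x^{1/2}$, the Gaussian law fails beyond a fixed multiple of $x_*$. The range in i) is therefore optimal up to an absolute constant.

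The theorem also excludes every generalized Gumbel law, even with parameters depending on $N$. Such a law is log-concave, so minus the logarithm of its tail is convex in $x$. Suppose that this function matched Eq. (3) within constant factors at $x_*$, $x_*\ln N$ and $x_*\ln^2N$. Between the last two points, convexity would force growth by a factor of order at least $\ln N$. Equation (3) allows only $(\ln N)^{1/2}$.

The rest of this section contains the proofs.

### A. Notation and known facts

Below, $C$ and $c$ are absolute constants, while $C_p$ may depend on $p$ and $\delta$. The symbol $\Lambda$ denotes a quantity bounded by $(\ln N)^{C_p}$. All of these may change from line to line. Distances are in the maximum norm, and $N$ is large.

Let $u$ be the potential when the bars are held at $0$ and $N$. On a cluster joined to neither bar, $u$ is set equal to the coordinate $z_1$ of one of its sites. Let $\theta$ be the current, equal to $\nabla u$ on regular bonds and zero on broken ones. Define, with averages under $\mu$,

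$$G=\|\theta\|^2=N^2/R,\qquad Z=\langle G\rangle-G,\qquad v=\langle Z^2\rangle,\qquad Y=Z/\sqrt v .$$

Let $U$ be any potential with the same bar values, and $\Theta$ any flow on regular bonds with net current $J(\Theta)$. With norms taken over regular bonds,

$$\|\nabla U\|^2-G=\|\nabla U-\theta\|^2,\qquad G-\big[2NJ(\Theta)-\|\Theta\|^2\big]=\|\Theta-\theta\|^2 .\tag{4}$$

The two left sides add up to $\|\nabla U-\Theta\|^2$.

We count the cells just above and just below the network as faces, and call them the *outer rows*. A flow is the set of increments of a stream function on faces that is constant on each defect cluster and on each outer row. Its net current is the difference between the two rows. We write $\psi$ for the stream function of $\theta$, zero on the bottom row, and $J=G/N$ for its net current.

We use the following facts for $p<1/2$ (Ref. [14], Ch. 6 and Lemma 11.22):

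- The size of a defect cluster has an exponential tail.
- Two faces at distance $n$ are joined with probability at most $e^{-n/\xi}$, and $\xi$ is continuous in $p$.
- With probability at least $1-e^{-N/C_p}$, the bars are joined by $N/C_p$ bond-disjoint regular paths. Splitting the current equally among them gives $R\le C_p$.

Next, extend $\omega$ independently to $\mathbb Z^2$. The infinite regular cluster carries harmonic coordinates $h_1,h_2$. Their currents $\theta_1,\theta_2$ vanish off that cluster and have stream functions $\psi_1,\psi_2$. Let $g>0$ be the bulk conductivity. Write $V\le O_s(a)$ for $\langle e^{(V/a)^s}\rangle\le2$. For some $s=s(p)>0$ the following hold.

- **(H1)** For $z,z'$ in the infinite cluster, the increment of $h_i-z_i$ between them has modulus at most $O_s(C_p\ln^{1/2}(2+|z-z'|))$. In particular, $\theta_i(e)$ has bounded moments of all orders (Ref. [7], Theorem 1; see also Ref. [6]).
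- **(H2)** The average of $\theta_i$ over the bonds of direction $j$ in an $r\times r$ square differs from $g\delta_{ij}$ by at most $O_s(C_p/r)$ (Ref. [8], Proposition 1.1).

On each finite regular cluster we set $h_i$ equal to the coordinate $z_i$ of one of its sites. Additive constants in $h_i$ and $\psi_i$ are chosen as convenient.

### B. The typical film

Define the *stream coordinates* of a face by $y=(-\psi_2,\psi)/g$.

**Lemma 1.** *There are $B=(\ln N)^{C_p}\ge\ln^2N$ and an event $\mathcal T$ of probability at least $1-N^{-100}$ on which the following hold. All defect clusters meeting the network have fewer than $\ln^2N$ bonds. Throughout the network,*

$$|u-z_1|,\ |h_2-z_2|,\ |y-z|\le B,\tag{5}$$

$$|G-gN^2|+\|\theta-\theta_1\|^2\le\Lambda N .\tag{6}$$

*For every rectangle $Q$ in the network with sides at most $r$,*

$$\sum_{e\in Q}(\theta^2+\theta_2^2)\le 2g|Q|+\Lambda r .\tag{7}$$

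*Proof.* By a union bound, we may assume that in $[-2N,3N]^2$ all defect clusters are as small as stated, and that (H1) and (H2) hold with $\Lambda$ and $\Lambda/r$ on the right. Then $|h_i-z_i|\le\Lambda$.

By (H2), shifting an $r\times r$ square by one step changes the average of $\psi_1-gz_2$ over it by at most $\Lambda/r$. Averages over nested squares of sides $r$ and $2r$ therefore differ by at most $\Lambda$. Summing over dyadic scales gives $|\psi_1-gz_2|\le\Lambda$. Likewise $|\psi_2+gz_1|\le\Lambda$.

Let $U$ be $h_1$, reset to $0$ and $N$ on the bars. Let $\Theta$ have stream function $\psi_1$, reset to $0$ and $gN$ on the outer rows and on the defect clusters touching them. Both $\nabla U$ and $\Theta$ differ from $\theta_1$ on at most $\Lambda N$ regular bonds, and by at most $\Lambda$. Hence both gaps in (4) are at most $\Lambda N$. This bounds $\|\theta-\theta_1\|^2$ and gives

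$$G=\|\theta_1\|^2+O(\Lambda N),\qquad G=2gN^2-\|\theta_1\|^2+O(\Lambda N).$$

Equation (6) follows, together with $J=gN+O(\Lambda)$.

Put $w=u-h_1$ and $w^*=\psi-\psi_1$. They have the same increment on a regular bond, and $w^*$ has none across a broken bond. For some $B_0\le\Lambda$ we have $|w|\le B_0$ on the bars and $|w^*|\le B_0$ on the outer rows.

Take a site $z$ joined to a bar, and a level $k$ with $B_0<k<w(z)$. Consider the lattice component of $\{w>k\}$ containing $z$. Let $\Pi_k$ be the set of bonds from it to the components of its complement that contain a bar. By planarity, $\Pi_k$ forms at most two dual paths, each of them closed or with both ends in the outer rows.

Since $w$ decreases outward across $\Pi_k$, the increments of $w^*$ along each path have one sign. So the sum of $|\nabla w|$ over the regular bonds of $\Pi_k$ is at most $4B_0$. For a unit flow $j$ from $z$ to the bars along regular bonds, the Cauchy-Schwarz inequality gives

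$$1\le4B_0\sum_{e\in\Pi_k}\frac{j(e)^2}{|\nabla w(e)|}.$$

A bond lies in $\Pi_k$ for a set of levels of measure at most $|\nabla w(e)|$. Integration over $k$ yields $w(z)\le B_0+4B_0\|j\|^2$.

To build $j$, draw the segment from $z$ to a uniformly random point of the farther bar. Follow it along regular bonds, going round the defect clusters that it meets, until a bar is reached. After erasing loops, this path uses a bond at distance $r$ from $z$ with probability at most $\Lambda/(1+r)$. Its average is a unit flow with $\|j\|^2\le\Lambda$.

The same argument bounds $-w$. With the two lattices exchanged it bounds $\pm w^*$, and no detours are needed because every bond of $\Pi_k$ is then regular. Sites joined to neither bar lie in clusters of diameter at most $\Lambda$. This proves (5).

Finally, $\sum_Q\theta^2=\sum_Q\theta\,\nabla u$. Summation by parts replaces $u$ by $z_1$ at a boundary cost $\Lambda r$. What remains is a sum of increments of $\psi$ over columns, equal to $g|Q|+O(\Lambda r)$. The same applies to $\theta_2$. ∎

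Call a defect cluster *long* if its diameter is at least $B$. Let $L(\omega)$ be the largest sum of end-to-end distances over families of bond-disjoint defect paths, each of end-to-end distance at least $B$. It is increasing in $\omega$ and bounds the sum of the diameters of the long clusters. Summing over the endpoints with the van den Berg-Kesten inequality gives

$$\langle e^{L/2\xi}\rangle\le\exp\Big(CN^2\sum_{n\ge B}ne^{-n/2\xi}\Big)\le1+N^{-100}.\tag{8}$$

In particular $\mu(L>0)\le N^{-100}$. The same bounds hold at any other fixed density below $1/2$, with its own $\xi$.

### C. The effect of one bond

Let $\Delta_e\ge0$ be the drop in $G$ when $e$ goes from regular to broken. It does not depend on $\omega_e$. Let $\kappa_e$ be the conductance between the ends of $e$, with $e$ removed and the bars shorted together. Optimizing over corrections to the potential gives

$$\Delta_e=(\nabla u(e))^2\frac{\kappa_e}{1+\kappa_e}\quad(e\text{ broken}),\qquad \Delta_e=\theta(e)^2\frac{1+\kappa_e}{\kappa_e}\quad(e\text{ regular}),\tag{9}$$

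with $\Delta_e=0$ if $\kappa_e=0$.

Let $d_e$ be the length of the shortest regular detour joining the ends of $e$, the bars counting as wires. Put $d_e=0$ if there is none; otherwise $\kappa_e\ge1/d_e$. On $\mathcal T$ a detour, if one exists, can follow the boundary of the defect cluster to which $e$ belongs when broken. Thus $d_e,\Delta_e\le\Lambda$ on $\mathcal T$, and $d_e1_{\mathcal T}$ has bounded moments of all orders.

Set $K=\lfloor N^{\delta/20}\rfloor$. For $e$ farther than $K+1$ from the sides of the network, let $\kappa_e^F\le\kappa_e\le\kappa_e^W$ be the conductances computed in the box of radius $K$ about $e$, with free and wired boundary. We have two local trial states for the network with $e$ flipped:

- The best correction $u_e$ vanishing outside the box gives a trial potential $u+u_e$. It changes the energy by the amount (9), with $\kappa^W_e$ in place of $\kappa_e$.
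- The best circulation $\eta_e$ inside the box gives a trial flow $\theta+\eta_e$. It changes $2NJ-\|\Theta\|^2$ by the amount (9), with $\kappa^F_e$ in place of $\kappa_e$. On $\mathcal T$, $|\eta_e|\le\Lambda$.

On $\mathcal T$, either $\kappa_e^W=0$ and all these changes vanish, or $\kappa_e^F\ge1/d_e$. Hence both trial changes are within

$$\rho_e=\Delta_e\,d_e\,(\kappa_e^W-\kappa_e^F)$$

of the true one. For the remaining bonds put $\rho_e=0$. Like $\Delta_e$, the quantity $\rho_e$ does not depend on $\omega_e$.

Order the bonds, and let $D_e$ be the average of $\Delta_e$ given the earlier bonds. Then $Z=\sum_e(\omega_e-p)D_e$ is a martingale sum, and $v=pq\sum_e\langle D_e^2\rangle$ with $q=1-p$.

**Lemma 2.** *We have $N^2/C_p\le v\le C_pN^2$, and*

$$\sum_e\langle D_e^4\rangle\le\sum_e\langle\Delta_e^4\rangle\le C_pN^2,\qquad\langle Z^4\rangle\le C_pN^4,\qquad\sum_e\langle\rho_e^2\rangle=o(N^2).\tag{10}$$

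*Proof.* All these quantities are bounded by low powers of $N$, so the complement of $\mathcal T$ is negligible. On $\mathcal T$, for $k\ge2$,

$$|\theta|^k\le2^k\big(|\theta_1|^k+\Lambda^k|\theta-\theta_1|^2\big).$$

By (H1) and (6), each moment of $\theta$ is therefore bounded on average over $e$. To bound the moments of $\Delta_e$ we may take $e$ regular, and then $\Delta_e\le\theta(e)^2(1+d_e)$. This gives the first bound in (10). Burkholder's inequality gives the upper bounds on $\langle Z^4\rangle$ and $v$.

For the lower bound we follow Wehr [15]. Equation (9) gives $\sum_e\langle D_e\rangle\ge\langle G\rangle$, so $v\ge pq\langle G\rangle^2/2N^2$.

Subgraphs of $\mathbb Z^2$ are recurrent, so free and wired conductances have the same limit within any cluster (Ref. [16], Ch. 9). If the ends of $e$ lie in different clusters, one cluster is finite and both conductances eventually vanish. Thus $\kappa_e^W-\kappa_e^F\le3$ tends to zero almost surely as $K\to\infty$. Its law is the same for all bonds concerned, and Hölder's inequality gives the last claim. ∎

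### D. Comparing a typical film with an arbitrary one

Let $\omega'$ be any configuration, and let $S$ be the set where it differs from $\omega$. Let $S_0$ consist of the bonds of $S$ that lie within $3K$ of a side of the network or of another bond of $S$.

**Lemma 3.** *Let $\omega\in\mathcal T$, write $L=L(\omega')$, and evaluate $\Delta_e,\rho_e$ at $\omega$. Put $\mathcal E=Z(\omega')-Z(\omega)-\sum_e(\omega'_e-\omega_e)\Delta_e$. Then*

$$-\sum_S\rho_e-\Lambda|S_0|\ \le\ \mathcal E\ \le\ \sum_S\rho_e+\Lambda(|S_0|+L)+CgL^2,\tag{11}$$

*where the upper bound assumes $L\le N/10$.*

*Proof.* For the lower bound, use the trial potential $u+\sum_{S\setminus S_0}u_e$ in $\omega'$. The boxes are disjoint and contain no other bond of $S$, so their contributions add. Each bond of $S_0$ contributes at most $\Lambda$.

For the upper bound we construct a flow $\theta+\eta$ in $\omega'$ with net current $J$. The circulation $\eta$ satisfies $\sum_e\eta\,\nabla u=0$ and vanishes on bonds broken in both films. So (4) gives

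$$Z(\omega')-Z(\omega)\le\|\eta\|^2-2\sum_{e\ \rm repaired}\eta(e)\nabla u(e),\tag{12}$$

where "repaired" means broken in $\omega$ and regular in $\omega'$. We build $\eta$ in three steps.

*Step 1: long cracks.* By (5), the image under $y$ of a long cluster of $\omega'$ of diameter $n$ fits in a square of side $3n$. This gives at most $L/B$ squares $Q_i$, of total side at most $3L$. Let $\tilde d$ be the path distance in the $y$-plane in which motion inside these squares is free.

Call a point *bad* if, for some $r>0$, the squares meeting its ball of radius $r$ have total side greater than $r/2$. Call it *good* otherwise. If $y$ is good, then $\tilde d(y,y')\ge|y-y'|/2$ for every $y'$. Indeed, with $r=|y-y'|$, the squares cover at most half of the range $[0,r]$ of distances from $y$.

A bad point either lies in a tripled square $3Q_i$, or its ball of radius $2r$ contains the centers of squares of total side greater than $r/2$. By the Vitali covering lemma, the bad points are covered by at most $2L/B$ squares of total side at most $CL$.

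Let $\mathcal G$ consist of the good points and the two lines $y_2=0$ and $y_2=J/g$. The lines are at $\tilde d$-distance at least $J/g-3L\ge J/2g$. Hence $y_2$ is 2-Lipschitz for $\tilde d$ on $\mathcal G$. Its McShane extension

$$F(y)=\inf_{y'\in\mathcal G}\big[y_2'+2\tilde d(y,y')\big]$$

equals $y_2$ on $\mathcal G$, is 2-Lipschitz, and is constant on each $Q_i$.

Let $\theta+\eta^{(1)}$ be the flow with stream function $gF(y)$. Its net current is $J$. It vanishes on the broken bonds of $\omega$, because $y$ is constant on the defect clusters of $\omega$. It also vanishes on the long clusters of $\omega'$.

Moreover $|\eta^{(1)}|\le3\max(|\theta|,|\theta_2|)$. By (5), $\eta^{(1)}$ is supported in the covering squares enlarged by $2B$. Call this region $\Omega$. It contains the long clusters, and its squares still have total side at most $CL$. By (7),

$$\|\eta^{(1)}\|^2\le CgL^2+\Lambda L .$$

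*Step 2: isolated changes.* Let $S_1$ be the bonds of $S\setminus S_0$ farther than $K+2$ from $\Omega$, and put $\eta^{(2)}=\sum_{S_1}\eta_e$. Let $S_2=S\setminus S_1$. The bonds of $S\setminus S_0$ are more than $3K$ apart, so

$$|S_2|\le|S_0|+C(L^2/K^2+L).$$

*Step 3: the rest.* The flow $\theta+\eta^{(1)}+\eta^{(2)}$ is bounded by $\Lambda$. Among the broken bonds of $\omega'$, it can be nonzero only on bonds of $S_2$ in clusters that are not long. On each such cluster, replace the stream function by one of its values there. Use the boundary value if the cluster touches an outer row. This adds a circulation $\eta^{(3)}$ with $|\eta^{(3)}|\le\Lambda$ and $\sum_e|\eta^{(3)}|\le\Lambda|S_2|$, and the result is a flow in $\omega'$.

Now insert $\eta=\eta^{(1)}+\eta^{(2)}+\eta^{(3)}$ into (12). The first two parts have disjoint supports, and $\eta^{(1)}$ vanishes on repaired bonds. The part $\eta^{(2)}$ contributes at most $\sum_{S_1}[(\omega'_e-\omega_e)\Delta_e+\rho_e]$. All terms involving $\eta^{(3)}$ total at most $\Lambda|S_2|$, as does $\sum_{S_2}\Delta_e$. Since $\Lambda/K^2\le g$ for large $N$, (11) follows. ∎

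### E. The entropy cost of a resistance change

Let $V_e$ be independent and uniform on $[0,1]$. Set

$$\omega_e=1\{V_e<p\},\qquad\omega'_e=1\{V_e<p+b_e\},$$

where the *bias* $b_e\in[-p,q]$ depends only on the earlier $V$'s. Let $k(b)$ be the relative entropy of Bernoulli$(p+b)$ with respect to Bernoulli$(p)$. Then $k(b)\ge2b^2$, and $k(b)\sim b^2/2pq$ for small $b$. Put

$$H=\sum_e\langle k(b_e)\rangle,\qquad M=\sum_e\langle b_eD_e\rangle .$$

By the chain rule, the law of $\omega'$ has relative entropy at most $H$ with respect to $\mu$. Every law $\nu$ arises in this way with $H$ equal to its relative entropy: take $p+b_e$ to be its conditional probabilities.

Fix a small $\varepsilon>0$. Write $H=H_1+H_2$ for the contributions of $|b_e|\le\varepsilon$ and $|b_e|>\varepsilon$.

**Lemma 4.** *Uniformly over biases with $H\le N^{2-\delta/2}$,*

$$|M|\le(1+C_p\varepsilon)\sqrt{2vH_1}+o(N)\sqrt H,\qquad\langle L(\omega')\rangle\le4\xi(H_2+1),\tag{13}$$

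$$-o(N)(1+\sqrt H)\le\langle Z(\omega')\rangle-M\le o(N)(1+\sqrt H)+Cg\langle L(\omega')^2\rangle .\tag{14}$$

*The upper bound in (14) assumes that $L(\omega')\le N/10$ with probability at least $1-N^{-100}$.*

*Proof.* The Cauchy-Schwarz inequality bounds the part of $M$ with $|b_e|\le\varepsilon$ by the first term in (13). The expected number of bonds with $|b_e|>\varepsilon$ is at most $H/2\varepsilon^2$. By Hölder's inequality and (10), their part is $O(H^{3/4}N^{1/2})=o(N)\sqrt H$.

Replace $b_e$ by $\max(b_e,\varepsilon)$. The new configuration dominates $\omega'$ and has relative entropy at most $H_2$ with respect to independent defects of density $p+\varepsilon$. For small $\varepsilon$, the correlation length at that density is at most $2\xi$. Equation (8) and the entropy inequality $\langle f\rangle_\nu\le H(\nu|\mu')+\ln\langle e^f\rangle_{\mu'}$ now give the bound on $L$.

To prove (14), average (11); the exceptional events contribute $o(1)$. Given the earlier $V$'s, the variable $V_e$ is independent of $\Delta_e(\omega)$ and $\rho_e(\omega)$. Therefore

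$$\sum_e\langle(\omega'_e-\omega_e)\Delta_e\rangle=M,\qquad\Big\langle\sum_S\rho_e\Big\rangle\le\Big(\sum_e\langle b_e^2\rangle\sum_e\langle\rho_e^2\rangle\Big)^{1/2}=o(N)\sqrt H .$$

Similarly $\langle|S|\rangle\le N\sqrt H$. If $f$ precedes $e$, both lie in $S$ with probability $\langle1_{f\in S}|b_e|\rangle$. Applying the Cauchy-Schwarz inequality to nearby pairs, and to bonds near the sides, gives

$$\langle|S_0|\rangle\le CK^2(N\sqrt H\cdot H)^{1/2}+C(NKH)^{1/2}\le CN^{1-\delta/40}\sqrt H .$$

Finally, $\Lambda\langle L\rangle\le\Lambda(H+1)=o(N)(1+\sqrt H)$. ∎

### F. Proof of Theorem 1

*Reduction to $Y$.* We have $R=N^2/(\langle G\rangle-Z)$ with $\langle G\rangle\sim gN^2$. On $\mathcal T$ we expand in $Z/\langle G\rangle$, and elsewhere a finite $R$ is at most $2N^2$. Using (10),

$$\langle R\rangle=\frac{N^2}{\langle G\rangle}+O(N^{-2}),\qquad\frac\sigma{\langle R\rangle}\sim\frac{\sqrt v}{gN^2},\qquad x_*^3\sim\frac{\sqrt v}{g\xi^2}.$$

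So $x_*$ is of order $N^{1/3}$, and $X-Y\to0$ in probability. For $1\ll x\ll N$, a threshold $\pm x$ for $X$ is a threshold $\pm x(1+o(1))$ for $Y$. Failure has probability at most $e^{-N/C_p}$, which is negligible against the upper tails in the theorem. It therefore suffices to treat $Y$ under $\mu$.

*The Gaussian ranges.* We claim that for fixed $\lambda$ with $0<|\lambda|\le2$,

$$\ln\langle e^{\lambda xY};L\le\ell\rangle=(1+o(1))\,\lambda^2x^2/2\tag{15}$$

in each of three cases:

- (a) $x=1$ and $\ell=0$.
- (b) $\lambda>0$, $1\ll x\le cx_*$ and $\ell=4\xi x^2$.
- (c) $\lambda<0$, $1\ll x\le N^{1-\delta}$ and $\ell=\infty$.

For the upper bound, take $\nu$ proportional to $e^{\lambda xY}1\{L\le\ell\}\mu$. The left side of (15) equals $\lambda x\langle Y\rangle_\nu-H$. Since $|Y|\le C_pN$, we have $H\le C_pxN$, so Lemma 4 applies. For $\lambda>0$ we use $\langle L^2\rangle\le\ell\langle L\rangle$ and obtain the bound

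$$\lambda x(1+C_p\varepsilon)\sqrt{2H_1}-H_1-H_2+o(x)(1+\sqrt H)+\frac{Cxg\xi\ell}{\sqrt v}(H_2+1).$$

The last coefficient vanishes in case (a). In case (b) it is at most $C(x/x_*)^3\le1/2$, for a small absolute $c$. For $\lambda<0$ we use the lower bound in (14), so the last term is absent and $|\lambda|$ replaces $\lambda$. Maximizing over $H_1,H_2$ and then letting $\varepsilon\to0$ gives the upper bound in (15).

For the lower bound, choose

$$b_e=\frac{\lambda x\,pq}{\sqrt v}\,D_e\,1\{D_e\le N^{\delta/2}\}.$$

These biases tend to zero uniformly. By (10), $M\sim\lambda x\sqrt v$ and $H\sim\lambda^2x^2/2$. Also $\omega'$ is dominated by independent defects of density $p+\varepsilon$, so $L(\omega')=0$ with probability at least $1-N^{-100}$. Thus (14) gives $\langle Y(\omega')\rangle\sim\lambda x$. Conditioning on $L=0$ changes this mean and the entropy bound negligibly. The entropy inequality then gives the lower bound in (15).

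Case (a) gives the Gaussian limit. In cases (b) and (c), the one-sided Gärtner-Ellis theorem [17] converts (15) into the tail exponent $x^2/2$. In case (b), Eq. (8) gives $\mu(L>\ell)\le2e^{-2x^2}$, so the restriction on $L$ can be dropped. This proves i) and iii).

*Upper bound on the crack tail.* Let $c_1x_*\le x\ll N$. Define $\ell$ by $Cg\ell^2=x\sqrt v/2$, with $C$ from (14). Then $\ell$ is asymptotically an absolute multiple of $N\sqrt t$.

Take $\nu=\mu(\,\cdot\mid Y\ge x,\ L\le\ell)$, so that $H=-\ln\mu(Y\ge x,L\le\ell)$. If $H\le N^{3/2}$, Lemma 4 gives

$$x\le(1+C_p\varepsilon)\sqrt{2H}+o(1)(1+\sqrt H)+x/2 ,$$

so $H\ge x^2/9$. Therefore

$$\mu(Y\ge x,\ L\le\ell)\le e^{-\min(x^2/9,\,N^{3/2})},\qquad\mu(L>\ell)\le2e^{-\ell/2\xi}.\tag{16}$$

Since $x^2\ge c_1^{3/2}(N/\xi)\sqrt t$, this proves the first inequality in (3).

*Lower bound on the crack tail.* Let $N^{1/2}\le\ell\ll N$. By the definition of $\xi$, there is a fixed $n$ such that two faces at vertical distance $n$ are joined, inside a fixed finite box, with probability at least $e^{-2n/\xi}$. Chain such connections along a vertical segment of length $4\ell$ through the center $z^0$ of the network.

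By the Harris inequality, this increasing event $\mathcal A$ has probability at least $e^{-9\ell/\xi}$. On $\mathcal A$ there is a simple defect path $\Gamma$ of at most $C_p\ell$ bonds, which spans the segment and stays within $C_p$ of it. By the Harris inequality and Strassen's theorem, we can couple $\omega\sim\mu$ and $\omega'\sim\mu(\cdot\mid\mathcal A)$ so that $\omega\le\omega'$.

Suppose $\omega\in\mathcal T$, and define

$$\varphi=\big(1-|(u,h_2)-z^0|/\ell\big)_+ .$$

Let $\Phi=\varphi$ to the right of $\Gamma$ and $\Phi=-\varphi$ to its left. By (7), the sum of $(\nabla\Phi)^2$ over the regular bonds of $\omega$ not crossed by $\Gamma$ is at most $Cg$.

Since $\sum_e\theta\,\nabla\Phi=0$, only the bonds crossed by $\Gamma$ enter the first variation. On them $\theta$ is the increment $d\psi$ along $\Gamma$, and $\varphi=\varphi_0+O(\Lambda/\ell)$, where $\varphi_0=(1-|z_2-z_2^0|/\ell)_+$. Summation by parts and (5) give

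$$\sum_{e\notin\Gamma}\theta\,\nabla\Phi=-2\sum_\Gamma\varphi_0\,d\psi+O(\Lambda)=-2g\ell+O(\Lambda).$$

The trial potential $u+a\Phi$ thus shows that $G(\omega')\le G(\omega)-3ag\ell+Cga^2$ for $a>0$. Optimizing over $a$ gives $Z(\omega')\ge Z(\omega)+cg\ell^2$.

With probability at least $1/2$ we have $\omega\in\mathcal T$ and $Y(\omega)\ge-2$. Choosing $cg\ell^2=2x\sqrt v$ yields $\mu(Y\ge x)\ge\frac12e^{-9\ell/\xi}$. This is the second inequality in (3).

For $x\gg x_*$, the first probability in (16) is negligible against this lower bound. By (8), so is $\mu(L>c_5N\sqrt t)$ for a large absolute $c_5$. This proves iv). ∎

### G. Proof of Theorem 2

Here constants may depend on all the model parameters. Choose $R_0$ and $c$ so that $\mu(R>R_0)\le e^{-3cN}$.

Equation (1) gives $T_e\ge T_0$ and $\sum_e(T_e-T_0)\le CI^2R$. The logarithms of the switching probabilities, and of their complements, are Lipschitz in $T$ on $[T_0,\infty)$. So from any state with $R\le R_0$, the biased and unbiased one-step probabilities have a ratio between $e^{-CI^2}$ and $e^{CI^2}$.

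The unbiased bonds are independent two-state chains. After $s=\lceil C\ln N\rceil$ steps from any state, their joint law lies between $\mu/2$ and $2\mu$.

Let $\tau$ be the first step at which $R>R_0$, and put $D=CI^2s+\ln2=o(N)$. Comparing the last $\min(n,s)$ steps gives, for any set $\mathcal A$ of configurations,

$$\mathsf P_I(\tau\ge n,\ \omega(n)\in\mathcal A)\le e^D\mu(\mathcal A).\tag{17}$$

Taking $\mathcal A=\{R>R_0\}$ and summing over steps shows that $\mathsf P_I(\tau\le n)\le e^{-cN}$ for $n\le e^{cN}$.

For a lower bound, switch the current off during the last $\min(n,s)$ steps. With probability at least $\mu(\mathcal A)/4$, the modified process has $R\le R_0$ until the switch and ends in $\mathcal A$. By (17) and the stationarity of $\mu$, the probability that it first exceeds $R_0$ after the switch is at most $e^{-cN}$. On the remaining trajectories, restoring the current costs a factor of at most $e^{D}$. Hence

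$$e^{-D}\big[\mu(\mathcal A)/4-e^{-cN}\big]\le\mathsf P_I(\omega(n)\in\mathcal A)\le e^D\mu(\mathcal A)+e^{-cN}.$$

Under the hypothesis of the theorem, these corrections change the exponent only by a factor $1+o(1)$. ∎

### H. Discussion

In conclusion, at every defect fraction below the threshold, the non-Gaussianity of a growing film recedes to order $N^{1/3}$ standard deviations but does not disappear. It affects only the high-resistance side, and its cause is the appearance of long cracks. Equation (3) shows that this tail becomes heavier as $\xi$ grows, which is the trend seen in Ref. [1]. Its form, however, is a stretched exponential rather than a generalized Gumbel law.

As a heuristic remark, the scaling estimate $\sigma/\langle R\rangle\approx\xi/N$ would give $x_*\approx(N/\xi)^{1/3}$. This is only a few standard deviations at the simulated sizes, which may explain why the tail is visible there.

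Our results keep $p$ fixed as $N$ grows, so they do not cover the critical window in which $N$ is comparable to $\xi$. They also do not reach currents of order $N$. The exact prefactor in Eq. (3), which should involve an optimal crack shape, remains open.
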